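\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{tool}{Tool}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\Lad}{\mathcal{L}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cost}{cost}
\let\leq\leqslant
\let\geq\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\begin{document}

\title[Temporal exploration and bounded degree]{Exploring temporal graphs of bounded degree can take more than $n\log n$ steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{temporal graphs, exploration, maximum degree, tree-width}

\begin{abstract}
A temporal graph is a sequence of graphs on a common set of $n$ vertices.
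An explorer, who knows the whole sequence, crosses at most one edge of the current graph per step and wants to visit every vertex.
Suppose that each graph in the sequence is connected and that their union has bounded degree.
In 2015, Erlebach, Hoffmann and Kammer showed that $\Omega(n\log n)$ steps may be needed, and it has remained open whether this bound is tight.
We prove that it is not.
Already for maximum degree three, exploration may take $\Omega(n\log^2 n/\log\log n)$ steps.
If we also require the union to have tree-width at most five, it may still take $\Omega(n\log n\log\log n)$ steps.
\end{abstract}

\maketitle

\section{Introduction}

Temporal graphs model networks whose links come and go, such as transport networks and networks of mobile devices.
One of the basic questions about such a network is how long it takes to visit all of its nodes.

A \emph{temporal graph} $\G$ is a sequence of graphs $G_u$ on a common finite vertex set, indexed by the integer time $u$.
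The graphs $G_u$ are its \emph{snapshots}, and their union is its \emph{underlying graph}.
We say that $\G$ is \emph{always-connected} if all snapshots are connected.
A \emph{walk} of \emph{length} $\ell$ starting at time $a$ is a sequence of vertices $v_a,\dots,v_{a+\ell}$ such that
\[
v_u=v_{u-1}\quad\text{or}\quad v_{u-1}v_u\in E(G_u),
\]
for every $u$ with $a<u\leq a+\ell$.
An \emph{exploration} is a walk that starts at time $0$ and visits all vertices.

The problem of finding short explorations was introduced by Michail and Spirakis~\cite{MS}.
If all snapshots are the same connected graph on $n$ vertices, then a tour of a spanning tree is an exploration of length less than $2n$.
For general always-connected temporal graphs, Erlebach, Hoffmann and Kammer~\cite{EHK} showed that the worst case is $\Theta(n^2)$.
Their examples have vertices of large degree, and much of the later work concerns sparse underlying graphs.

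For bounded degree, Erlebach and Spooner~\cite{ES} gave the first subquadratic upper bound.
Erlebach, Kammer, Luo, Sajenko and Spooner~\cite{EKLSS} improved it to $O(n^{7/4})$.
For bounded tree-width, the bound $O(n^{3/2}\log n)$ was proved in~\cite{EHK}, and its dependence on the tree-width was improved by Adamson, Gusev, Malyshev and Zamaraev~\cite{AGMZ}.
More recently, Bastide, Groenland, Michel and Rambaud~\cite{BGMR} obtained $O(n^{3/2}\sqrt{\log n})$ in both settings.

On the other side, Erlebach, Hoffmann and Kammer~\cite{EHK} constructed examples that need $\Omega(n\log n)$ steps.
The underlying graphs are planar, with maximum degree $4$ and bounded tree-width.
To our knowledge, this has remained the best lower bound both for bounded degree and for bounded tree-width.
Narrowing the gap is an open problem that goes back to their paper, and its first case is whether their lower bound is the right answer.

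\begin{problem}\label{problem:main}
Does every always-connected temporal graph on $n$ vertices whose underlying graph has bounded maximum degree have an exploration of length $O(n\log n)$?
Is this true at least when the tree-width is bounded as well?
\end{problem}

We answer both questions in the negative.

\begin{theorem}\label{thm:degree}
For infinitely many $n$, there is an always-connected temporal graph on $n$ vertices whose underlying graph has maximum degree $3$ and in which every exploration has length
\[
\Omega\left(\frac{n\log^2 n}{\log\log n}\right).
\]
\end{theorem}

\begin{theorem}\label{thm:treewidth}
For infinitely many $n$, there is an always-connected temporal graph on $n$ vertices whose underlying graph has maximum degree $3$ and tree-width at most $5$, and in which every exploration has length $\Omega(n\log n\log\log n)$.
\end{theorem}

In both theorems all snapshots are trees, and the explorer may choose the starting vertex.
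We do not determine the exact worst case in either class, and we do not improve the lower bound for planar graphs.

The construction in~\cite{EHK} has two long tracks, and the vertices are redistributed between the tracks from time to time.
A sweep along one track takes linear time but finds only about half of the missing vertices, so logarithmically many sweeps are needed.
We use this idea for one factor of $\log n$.
The new part is to make a single sweep expensive.
For Theorem~\ref{thm:degree}, we build temporal graphs on $s$ vertices, with a set of marked vertices, in which any $s$ consecutive steps visit only an $O(\log\log s/\log s)$ fraction of the marked vertices.

Informally, this works as follows.
With many tracks in place of two, repeated sweeps overlap, so a long stay in such a graph yields diminishing returns.
Now attach many copies of the graph to a long path.
The explorer either stays long in each copy and suffers from the overlaps, or moves on early and spends more time on the path.
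Either way, the time paid per marked vertex grows faster than the size of the graph, and the construction can be iterated.

The rest of the text has four parts.
Section~\ref{sec:preliminaries} introduces gadgets and two standard tools.
In Section~\ref{sec:setup}, we describe the operation that both proofs share, and we reduce the theorems to the construction of gadgets in which short walks achieve little.
We prove Theorem~\ref{thm:degree} in Section~\ref{sec:degree} and Theorem~\ref{thm:treewidth} in Section~\ref{sec:treewidth}.

\section{Preliminaries}\label{sec:preliminaries}

We write $[t]=\{1,\dots,t\}$, and $\log$ is the logarithm of base $2$.
All our temporal graphs have a snapshot for every $u\in\mathbb{Z}$, and a walk may start at any time unless we say otherwise.

\subsection{Walks and projections}

The length of a walk $W$ is denoted by $|W|$.
\emph{Step} $u$ of a walk is the transition from $v_{u-1}$ to $v_u$, and it is a \emph{wait} if $v_u=v_{u-1}$.
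An edge or a path is \emph{static} if it is present in all snapshots.
A \emph{copy} of a temporal graph is always synchronized with the original, i.e., its snapshot at time $u$ is a copy of the original snapshot at time $u$.

A \emph{projection} from $\G'$ to $\G$ is a map $\pi$ between their vertex sets such that for every $u$ and every edge $vw$ of $G'_u$, either $\pi(v)=\pi(w)$ or $\pi(v)\pi(w)\in E(G_u)$.
The image of a walk under a projection is a walk with the same length and the same starting time.

\subsection{Gadgets}

A \emph{gadget} is a temporal graph with a distinguished vertex, the \emph{root}, and a non-empty set of other vertices, the \emph{terminals}, such that
\begin{enumerate}
\item every snapshot is a tree on the whole vertex set;
\item the underlying graph has maximum degree at most $3$;
\item the root and the terminals have degree at most $2$ in the underlying graph.
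\end{enumerate}
The \emph{coverage} $\cov(W)\in[0,1]$ of a walk $W$ in a gadget is the fraction of the terminals that $W$ visits.
For reals $C,b>0$, a gadget is a \emph{$(C,b)$-gadget} if every walk $W$ satisfies
\[
C\cdot\cov(W)\leq |W|+b.
\]
One may think of $C$ as the price of all the terminals and of $b$ as a discount.
The property is preserved when $C$ is decreased or $b$ is increased.

For integers $K\geq1$ and $M\geq2$, let $\Path(K,M)$ be the static path on $KM$ vertices, with the first vertex as the root and with terminals at positions $M,2M,\dots,KM$.
A walk in $\Path(K,M)$ with $\ell$ steps that are not waits visits at most $1+\ell/M$ terminals.
In particular, $\Path(K,M)$ is a $(KM,M)$-gadget.

\subsection{Tools}

The first tool is a well-known observation, see e.g.~\cite{EHK}.

\begin{tool}[Reachability]\label{tool:reach}
In an always-connected temporal graph on $s$ vertices, for all vertices $v,w$ and every time $a$, there is a walk of length $s-1$ from $v$ to $w$ that starts at time $a$.
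\end{tool}

\begin{proof}
Consider the set of vertices at which a walk starting in $v$ at time $a$ can be at time $u$.
Since waits are allowed, this set never shrinks as $u$ grows.
Since the snapshots are connected, it gains a vertex in every step until it contains all vertices.
\end{proof}

The second tool will decide how terminals are redistributed between tracks.
It is a routine sampling argument, in the spirit of the $k$-independent families of Kleitman and Spencer~\cite{KS}.

Let $t\geq2$ and $P,r\geq1$ be integers, let $\delta>0$, and let $Y$ be a non-empty finite set.
A \emph{$(t,P,r,\delta)$-schedule} on $Y$ is a sequence of maps $\beta_\phi\colon Y\to[t]$, $\phi\in\mathbb{Z}$, with the following property.
Whenever $\Phi$ is a set of at most $r$ integers, all lying among some $P$ consecutive integers, and $j_\phi\in[t]$ for $\phi\in\Phi$, we have
\begin{equation}\label{eq:schedule}
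\frac{|\{y\in Y : \beta_\phi(y)=j_\phi\text{ for some }\phi\in\Phi\}|}{|Y|}\leq 1-\Big(1-\frac1t\Big)^{|\Phi|}+\delta.
\end{equation}

\begin{tool}[Sampling]\label{tool:sampling}
If $|Y|\geq r\delta^{-2}\ln(tP+1)$, then there is a $(t,P,r,\delta)$-schedule on $Y$.
\end{tool}

\begin{proof}
Choose the values $\beta_\phi(y)$ for $0\leq\phi<P$ and $y\in Y$ independently and uniformly from $[t]$, and extend the sequence with period $P$.
Fix $\Phi$ and the values $j_\phi$.
The elements of $\Phi$ are distinct modulo $P$, so the left side of~\eqref{eq:schedule} is an average of $|Y|$ independent indicators, each with mean $1-(1-1/t)^{|\Phi|}$.
By Hoeffding's inequality~\cite{Hoe}, the probability that~\eqref{eq:schedule} fails is at most $\exp(-2\delta^2|Y|)\leq(tP+1)^{-2r}$.
Modulo $P$, there are at most $(tP+1)^r$ choices of $\Phi$ together with the values $j_\phi$.
A union bound completes the proof.
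\end{proof}

\section{The proof setup}\label{sec:setup}

Let $\G$ be a gadget with $s$ vertices and with terminal set $Z$.
Let $\tau$ be a positive integer, and fix a $(t,P,r,\delta)$-schedule $(\beta_\phi)$ on a set $Y$.
We say that time $u$, and also step $u$ of a walk, belongs to \emph{phase} $\phi$ if $\phi\tau<u\leq(\phi+1)\tau$.
The \emph{mixer} $\M$ of $\G$, with this schedule and with \emph{phase length} $\tau$, consists of the following parts.
\begin{enumerate}
\item There are $t$ disjoint copies $\G^1,\dots,\G^t$ of $\G$. The copy of a vertex $v$ in $\G^j$ is denoted by $v^j$.
\item There is a static path $o_1\dots o_{t\tau}$, called the \emph{hub}. For $j\in[t]$, a static edge joins $o_{j\tau}$ to the root of $\G^j$.
\item For all $z\in Z$ and $j\in[t]$, there is a static path $F_{z,j}$ on the vertices $f(z,y,j)$, $y\in Y$, taken in a fixed order of $Y$. A static edge joins its first vertex to $z^j$.
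\item For all $z\in Z$ and $y\in Y$, there is a static path $Q_{z,y}$ on the vertices $q(z,y,1),\dots,q(z,y,t)$, in this order.
\item The edge between $f(z,y,j)$ and $q(z,y,j)$ is present throughout phase $\phi$ if $\beta_\phi(y)=j$, and it is absent throughout phase $\phi$ otherwise.
\end{enumerate}
The root of $\M$ is $o_1$.
Its terminals are the vertices $q(z,y,1)$, and we say that $q(z,y,1)$ lies \emph{over} $z$.

At any time, each path $Q_{z,y}$ is attached to the rest by exactly one edge, so every snapshot is a tree.
The degree conditions are immediate from the construction, so $\M$ is a gadget.
It has
\begin{equation}\label{eq:size}
t\,(s+\tau+2|Y||Z|)\ \text{ vertices and }\ |Y||Z|\ \text{ terminals.}
\end{equation}
There is a natural projection from $\M$ to $\G$.
It maps each $v^j$ to $v$, the hub to the root, and all vertices of $F_{z,j}$ and $Q_{z,y}$ to $z$.

Let $W$ be a walk in $\M$ that starts at time $a$.
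For every integer $\phi$ with $\lfloor a/\tau\rfloor\leq\phi\leq\lfloor(a+|W|)/\tau\rfloor$, the \emph{piece} $W_\phi$ is the restriction of $W$ to the times in $[\phi\tau,(\phi+1)\tau]$.
There are at most $|W|/\tau+2$ pieces, their lengths sum to $|W|$, and all steps of $W_\phi$ belong to phase $\phi$.
For $z\in Z$, let $m_z$ be the number of pieces whose projection to $\G$ visits $z$.
Let $\overline m$ be the average of $m_z$ over $z\in Z$.

The next lemma says that a mixer has diminishing returns.

\begin{lemma}\label{lem:mixer}
Let $W$ be a walk in $\M$ with at most $P$ pieces.
If $z\in Z$ and $m_z\leq r$, then $W$ visits at most a $1-(1-1/t)^{m_z}+\delta$ fraction of the terminals over $z$.
If $m_z\leq r$ for all $z\in Z$, then
\[
\cov(W)\leq 1-\Big(1-\frac1t\Big)^{\overline m}+\delta.
\]
\end{lemma}

\begin{proof}
Fix a phase $\phi$.
For $j\in[t]$, let \emph{sheet} $j$ consist of the vertices of $\G^j$, of all paths $F_{z,j}$, and of all paths $Q_{z,y}$ with $\beta_\phi(y)=j$.
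The sheets partition the vertices outside the hub.
During phase $\phi$, the only edge that leaves sheet $j$ is the edge to $o_{j\tau}$.
Hence it takes more than $\tau$ steps of this phase to get from one sheet to another, and the piece $W_\phi$ meets at most one sheet.
Let $j_\phi$ be the index of this sheet, or any index if $W_\phi$ stays in the hub.

Now fix $z\in Z$, and let $\Phi$ be the set of the $m_z$ values of $\phi$ for which the projection of $W_\phi$ visits $z$.
If $W$ visits $q(z,y,1)$, then it does so in some piece $W_\phi$, and then $\phi\in\Phi$ and $\beta_\phi(y)=j_\phi$.
Thus the first statement follows from~\eqref{eq:schedule}.
The second follows by averaging over $z$, because the function $m\mapsto1-(1-1/t)^m$ is concave.
\end{proof}

A mixer with $t=2$ plays the role of the two tracks from~\cite{EHK}.
It will be the last step of both constructions.

\begin{lemma}\label{lem:final}
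Let $R\geq3$ be an integer and let $1\leq H\leq R$.
Let $\G$ be a gadget with $s$ vertices and with terminal set $Z$.
Suppose that $16^R|Z|\leq s$, and that every walk in $\G$ of length at most $s$ has coverage at most $1/H$.
Then $\G$ has a mixer with $t=2$ and with $n$ vertices, where $4s\leq n\leq 8s$, in which every exploration has length at least $RHn/8$.
\end{lemma}

\begin{proof}
Let $P=\lceil RH\rceil\leq R^2$ and $|Y|=16^R$.
As $R\geq3$, we have $4^{R-1}\geq R\ln(2R^2+1)$, so Tool~\ref{tool:sampling} gives a $(2,P,R,2^{-R-1})$-schedule on $Y$.
Take the mixer with this schedule and with phase length $s$.
By~\eqref{eq:size}, it has between $4s$ and $8s$ vertices.

Consider a walk $W$ in the mixer that starts at time $0$ and has length less than $Ps$.
It has at most $P$ pieces, and the projection of each piece has coverage at most $1/H$ in $\G$.
Therefore
\[
\overline m\leq\frac PH<\frac{RH+1}{H}\leq R+1,
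\]
and so $m_z\leq R$ for some $z\in Z$.
By Lemma~\ref{lem:mixer}, the walk visits at most a $1-2^{-R}+2^{-R-1}<1$ fraction of the terminals over $z$.
Hence every exploration has length at least $Ps\geq RHn/8$.
\end{proof}

In both applications $R$ will be of order $\log s$.
What remains is to make $H$ large.

\section{The gadgets for Theorem~\ref{thm:degree}}\label{sec:degree}

We first show that many copies of a gadget can be combined so that the explorer receives the discount only once.

\begin{lemma}\label{lem:comb}
Let $b$ and $K$ be positive integers, and let $\G$ be a $(C,b)$-gadget with $s$ vertices.
Then there is a $(KC,b)$-gadget with $K(s+b)$ vertices and $K$ times as many terminals as $\G$.
\end{lemma}

\begin{proof}
Take a static path $w_1\dots w_{Kb}$ and $K$ disjoint copies of $\G$.
For $i\in[K]$, join $w_{ib}$ to the root of the $i$-th copy by a static edge.
Let $w_1$ be the root, and let the terminals be those of the copies.
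This is a gadget of the required size.

Let $W$ be a walk in it.
List the times at which $W$ is in one of the copies, and split the list into maximal runs of consecutive entries that refer to the same copy.
If there are no runs, then $\cov(W)=0$.
Otherwise let $W_1,\dots,W_k$ be the subwalks of $W$ from the first to the last time of each run.
Different copies are at distance more than $b$ in the underlying graph, so
\[
|W_1|+\dots+|W_k|+(k-1)b\leq|W|.
\]
Each $W_i$ meets just one copy.
Mapping all vertices outside this copy to its root, we see that $W_i$ visits at most a $(|W_i|+b)/C$ fraction of the terminals of the copy.
Hence
\[
KC\cdot\cov(W)\leq\sum_{i=1}^k(|W_i|+b)\leq|W|+b.\qedhere
\]
\end{proof}

The key step combines a mixer with Lemma~\ref{lem:comb}.
It increases the ratio between the price and the number of vertices by an additive constant.

\begin{lemma}\label{lem:step}
Let $t\geq100$ be an integer and let $1\leq h\leq t/100$.
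Let $\G$ be an $(hs,s/t^2)$-gadget with $s$ vertices and with terminal set $Z$, where $2t^9|Z|\leq s$.
Then there is an $((h+\frac14)s',s'/t^2)$-gadget with $s'$ vertices and $t^{10}|Z|$ terminals, where
\[
t^3s\leq s'\leq 2t^3s.
\]
\end{lemma}

\begin{proof}
Let $|Y|=t^8$.
Since $\ln(t^4+1)\leq t$, Tool~\ref{tool:sampling} gives a $(t,t^3,t^3,t^{-2})$-schedule on $Y$.
Let $\M$ be the mixer of $\G$ with this schedule and with phase length $\tau=\lceil s/t\rceil$.
It has $t^8|Z|$ terminals.
By~\eqref{eq:size}, its number of vertices $s_1$ satisfies
\[
ts\leq s_1\leq ts+(s+t)+2t^9|Z|\leq(t+3)s.
\]
Put
\[
C_1=(t-2)(h+1)s\qquad\text{and}\qquad b_1=\Big\lceil\frac{ts}{2h}+s\Big\rceil .
\]

\begin{claim}
The mixer $\M$ is a $(C_1,b_1)$-gadget.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $W$ be a walk of length $\ell$ in $\M$, and let $N\leq\ell/\tau+2$ be the number of its pieces.
If $N>t^3$, then
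\[
\ell\geq(t^3-1)\frac st\geq\frac{t^2s}{50}\geq 2ths\geq C_1,
\]
and there is nothing to prove.
So assume that $N\leq t^3$.
Then Lemma~\ref{lem:mixer} applies, as $m_z\leq N$ for every $z$.

Write $b=s/t^2$, and note that $b/\tau\leq1/t$.
The number $\overline m$ is the sum of the coverages of the projected pieces.
Applying the assumption on $\G$ to each of them, we get
\[
\overline m\leq\frac{\ell+Nb}{hs}\leq\frac{t+1}{t}\cdot\frac{\ell+2b}{hs}.
\]
Put $D=(t-2)hs$ and $c=(\ell+2b)/D$.
Since $(t+1)(t-2)\leq t(t-1)$, we have $\overline m/(t-1)\leq c$.
As $1-1/t\geq e^{-1/(t-1)}$, Lemma~\ref{lem:mixer} gives
\[
\cov(W)\leq1-e^{-c}+t^{-2}.
\]

Let $\eta=1/h\leq1$, so that $C_1=(1+\eta)D$.
The function $x\mapsto(1+\eta)(1-e^{-x})-x$ is maximized at $x=\ln(1+\eta)$, where its value is $\eta-\ln(1+\eta)\leq\eta^2/2$.
Consequently,
\begin{align*}
C_1\cdot\cov(W)
&\leq D\Big(c+\frac{\eta^2}{2}\Big)+\frac{2D}{t^2}\\
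&\leq\ell+\frac{2s}{t^2}+\frac{ts}{2h}+\frac{2hs}{t}
\leq\ell+b_1.\qedhere
\end{align*}
\end{proof}

Now apply Lemma~\ref{lem:comb} to $\M$ with $K=t^2$.
We obtain a $(t^2C_1,b_1)$-gadget with $t^{10}|Z|$ terminals and $s'=t^2(s_1+b_1)$ vertices.
Clearly $s'\geq t^3s$ and $b_1\leq s'/t^2$.
Using $t\geq100h$, we get
\[
s'\leq t^2s\Big(t+5+\frac t{2h}\Big)\leq t^3s\Big(1+\frac{0.55}{h}\Big)\leq2t^3s
\]
and
\[
t^2C_1\geq t^3s\Big(1-\frac{0.02}{h}\Big)(h+1).
\]
It follows that
\[
\frac{t^2C_1}{s'}\geq\frac{(h+1)(h-0.02)}{h+0.55}\geq h+\frac14.
\]
The last inequality is equivalent to $0.18h\geq0.1575$, which holds as $h\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $L\geq2$ be an integer and let $t=100L$.
We start with $\Path(t^2,t^{36L})$.
This is an $(s_0,s_0/t^2)$-gadget with $s_0=t^{36L+2}$ vertices, and it has $t^{36L}$ vertices per terminal.
Apply Lemma~\ref{lem:step} a total of $4(L-1)$ times, with $h=1,\frac54,\dots,L-\frac14$.
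Each application divides the number of vertices per terminal by at most $t^7$.
So this number never drops below $t^{8L}\geq2t^9$, and all the applications are valid.

The result is an $(Ls,s/t^2)$-gadget with $s$ vertices and terminal set $Z$, where
\[
t^{8L}|Z|\leq s\qquad\text{and}\qquad t^{36L}\leq s\leq s_0(2t^3)^{4L}\leq t^{53L}.
\]
A walk of length at most $s$ in this gadget has coverage at most $2/L$.
Hence Lemma~\ref{lem:final} applies with $H=L/2$ and $R=\lfloor2L\log t\rfloor$.
It gives a gadget on $n=\Theta(s)$ vertices in which every exploration has length at least $RLn/16$.
Finally, $\log n=\Theta(L\log L)$, so $R=\Theta(\log n)$ and $L=\Theta(\log n/\log\log n)$.
\end{proof}

\section{Temporal graphs of bounded tree-width}\label{sec:treewidth}

The gadgets of the previous section nest many mixers with large $t$, and this makes their tree-width large.
Here we only use mixers with $t=2$, and except for the last one, they are all mixers of paths.
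By the tree-width of a gadget we mean that of its underlying graph.

\begin{lemma}\label{lem:tw}
Let $\M$ be a mixer of $\G$ with $t=2$.
If $\G$ is a static path, then $\M$ has tree-width at most $2$.
If $\G$ has tree-width at most $2$, then $\M$ has tree-width at most $5$.
\end{lemma}

\begin{proof}
Let $U$ be the underlying graph of $\G$.
Let $U'$ consist of the two copies of $U$ in $\M$ together with the edges $v^1v^2$ for all $v\in V(U)$.
If $U$ is a path, then $U'$ is a grid with two rows, which has tree-width at most $2$.
If $U$ has a tree-decomposition with bags of size at most $3$, then replacing every vertex by its two copies shows that $U'$ has tree-width at most $5$.

For a terminal $z$ of $\G$, the edge $z^1z^2$ together with the paths $F_{z,1}$, $F_{z,2}$, $Q_{z,y}$ ($y\in Y$) and the edges attaching them forms a subdivided grid with two rows.
The edge between the two roots together with the hub and the edges attaching it forms a cycle, possibly with a pendant path.
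All these graphs have tree-width at most $2$.
The underlying graph of $\M$ is a subgraph of the graph obtained by gluing each of them to $U'$ along one edge.
Gluing two graphs along an edge does not raise the tree-width above the larger of their tree-widths.
\end{proof}

We are going to attach smaller gadgets to the terminals of a mixer of a path.
A walk may enter such a gadget many times, and we have to account for all of these visits at once.
To this end, let $\cost(W)$ be the number of steps of $W$ that are not waits at the root.

Fix a sufficiently large integer $k$, and put
\[
L=16^k,\qquad p=(k+1)L,\qquad T=2^{5L^2},\qquad K=2p,\qquad N=KL^9.
\]
For $0\leq i\leq L$, put
\[
\lambda_i=2^{4L^2}N^i\qquad\text{and}\qquad p_i=p-ik.
\]
Note that $L\leq p_i\leq p\leq L^2$ and $N\leq L^{12}$.

\begin{lemma}\label{lem:nested}
For every $0\leq i\leq L$, there is a gadget $\G_i$ of tree-width at most $2$, with $N^i$ terminals and with between $\lambda_i$ and $(8i+1)\lambda_i$ vertices, such that every walk $W$ that starts at the root and has length at most $T$ satisfies
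\begin{equation}\label{eq:nested}
p\lambda_i\cdot\cov(W)\leq\cost(W)+p_i\lambda_i.
\end{equation}
\end{lemma}

\begin{proof}
For $i=0$ we take $\G_0=\Path(1,\lambda_0)$, and~\eqref{eq:nested} holds because $p_0=p$.
Now suppose that $i<L$ and that $\G_i$ is given.
Write $\lambda=\lambda_{i+1}=N\lambda_i$ and $M=L^9\lambda_i$, so that $KM=\lambda$.

Let $|Y|=L^9$.
We have $Kp^2\ln(2T+5)\leq2L^6\cdot5L^2\leq L^9$, so Tool~\ref{tool:sampling} gives a $(2,T+2,K,1/p)$-schedule on $Y$.
Let $\Lad$ be the mixer of $\Path(K,M)$ with this schedule and with phase length $\lambda$.
It has $N$ terminals and $4\lambda+4N\leq8\lambda$ vertices.
For every terminal $x$ of $\Lad$, take a new copy $\G_x$ of $\G_i$ and join its root to $x$ by a static edge.
The resulting temporal graph is $\G_{i+1}$.
Its root is the root of $\Lad$, and its terminals are the terminals of the copies $\G_x$.

This is a gadget with $N^{i+1}$ terminals and with between $\lambda$ and $(8i+9)\lambda$ vertices.
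The new edges are bridges of the underlying graph, so the tree-width is at most $2$ by Lemma~\ref{lem:tw} and induction.
It remains to verify~\eqref{eq:nested} for $i+1$.

Let $W$ be a walk in $\G_{i+1}$ that starts at the root and has length at most $T$.
We may assume that $\cost(W)<p\lambda$, as otherwise the inequality is trivial.
Let $W'$ be the projection of $W$ to $\Lad$ that maps each copy $\G_x$ to $x$.
Define $c\geq0$ by letting $c\lambda$ be the number of steps in which $W$ crosses an edge of one of the two copies of $\Path(K,M)$ in $\Lad$.

\begin{claim}
We have $\cov(W')\leq1-2^{-1-c}+1/p$.
\end{claim}

\begin{proof}[Proof of the Claim]
Call a piece of $W'$ \emph{active} if it contains a vertex outside the hub.
Suppose that $W'_\phi$ is active, and that it is outside the hub at time $u$.
At that time, $W$ is at distance at least $\lambda$ from the root in the underlying graph.
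Since $W$ starts at the root, it contains the steps $u-\lambda+1,\dots,u$, and none of them is a wait at the root.
These $\lambda$ steps belong to phases $\phi-1$ and $\phi$, so every step is counted in this way for at most two pieces.
Hence the number of active pieces is at most $2\cost(W)/\lambda<K$.

Now project the pieces to $\Path(K,M)$.
The projection of an inactive piece visits no terminal, so $m_z\leq K$ for every terminal $z$ of $\Path(K,M)$.
The projection of an active piece visits at most $1+\ell/M$ terminals, where $\ell$ is the number of its steps that are not waits.
These numbers $\ell$ sum to $c\lambda$.
Thus
\[
\overline m\leq\frac1K\Big(K+\frac{c\lambda}{M}\Big)=1+c.
\]
As $W'$ has at most $T+2$ pieces, the claim follows from Lemma~\ref{lem:mixer}.
\end{proof}

For a terminal $x$ of $\Lad$, let $W_x$ be the projection of $W$ to $\G_x$ that maps all other vertices to the root of $\G_x$.
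The walk $W_x$ starts at the root of $\G_x$ and has length at most $T$, so it satisfies~\eqref{eq:nested}.
Moreover, $\cov(W_x)=0$ unless $W'$ visits $x$.
The steps counted in $\cost(W_x)$ are steps of $W$ with both ends in $\G_x$.
Therefore
\[
\sum_x\cost(W_x)\leq\cost(W)-c\lambda.
\]
Summing~\eqref{eq:nested} over the $N\cov(W')$ terminals $x$ visited by $W'$, and using the claim and $p_i\leq p$, we get
\begin{align*}
p\lambda\cdot\cov(W)=p\lambda_i\sum_x\cov(W_x)
&\leq\cost(W)-c\lambda+p_i\lambda\cdot\cov(W')\\
&\leq\cost(W)+\big(p_i+1-(c+p_i2^{-1-c})\big)\lambda.
\end{align*}
Finally, $c+p_i2^{-1-c}\geq k+1$.
This is clear if $c\geq k+1$.
Otherwise it follows from $p_i\geq16^k$, which gives $p_i2^{-1-c}\geq2^{3k-2}\geq k+1$.
So the coefficient of $\lambda$ above is at most $p_i-k=p_{i+1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
Let $s$ be the number of vertices of $\G_L$, and let $Z$ be its set of terminals.
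We have
\[
2^{4L^2}|Z|=\lambda_L\leq s\leq9L\lambda_L\leq9L\cdot2^{4L^2}L^{12L}.
\]
In particular, $2s\leq T$ when $k$ is large.

Consider a walk of length at most $s$ in $\G_L$.
By Tool~\ref{tool:reach}, we can extend it backwards in time to a walk that starts at the root and has length at most $2s$.
Since $p_L=L$, inequality~\eqref{eq:nested} bounds its coverage by
\[
\frac{2s+L\lambda_L}{(k+1)L\lambda_L}\leq\frac{19}{k+1}.
\]
Hence Lemma~\ref{lem:final} applies with $H=(k+1)/19$ and $R=L^2$.
It gives a mixer of $\G_L$ with $t=2$ and with $n=\Theta(s)$ vertices, in which every exploration has length at least $(k+1)L^2n/152$.
By Lemma~\ref{lem:tw}, this mixer has tree-width at most $5$.
As $\log n=\Theta(L^2)$ and $k=\Theta(\log\log n)$, the length of every exploration is $\Omega(n\log n\log\log n)$.
\end{proof}

\end{document}
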